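# A short proof of the sharp Sobolev thresholds for linear inviscid damping in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zillinger proved that, for the Euler equations linearized at a monotone shear flow in a finite periodic channel, the vorticity profile is stable in $H^s$ for $s<3/2$ and in general unbounded for $s>3/2$. For data vanishing on the walls the threshold is $5/2$. We give a short proof of both results, in which stability follows from Young's inequality applied to one time-independent convolution inequality. The proof also removes the periodicity hypotheses, weakens the smallness hypothesis, and shows that the critical norms grow like $\sqrt{\log t}$.

## 1. Results

Let $I=[0,1]$. In coordinates moving with a monotone shear flow $U$, the $k$-th Fourier mode of the linearized Euler equations is

$$
\partial_tW=\frac{if}{k}\Phi,\qquad
\Big(-1+\big(g(\tfrac{\partial_y}{k}-it)\big)^2\Big)\Phi=W,\qquad
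\Phi|_{y=0,1}=0,\qquad W(0)=\omega_0. \tag{1}
$$

Here $f=U''\circ U^{-1}$, $g=U'\circ U^{-1}$, and $k\in\frac{2\pi}{L}\mathbb Z\setminus\{0\}$, where $L$ is the period of the channel. We allow any real $f$ and $g$ with $g$ nowhere zero. Since (1) is unchanged by $g\mapsto-g$, we take $g>0$. Equation (1) is a linear ODE in $L^2(I)$ and has a unique global solution.

We treat two cases together, indexed by $N$:

* **$N=2$:** $f,g\in W^{2,\infty}(I)$, with no boundary condition on $\omega_0$.
* **$N=3$:** $f,g\in W^{3,\infty}(I)$ and $\omega_0(0)=\omega_0(1)=0$.

### Previous work

The main theorem of Zillinger [Z1, §§1.2–1.3] has two parts.

*Stability.* If $f,g\in W^{N,\infty}(\mathbb T)$ and $L\|f\|_{W^{N,\infty}}$ is small, then for $0<\sigma<1/2$,

$$
\sup_t\|\partial_y^{N-1}W(t)\|_{H^\sigma(\mathbb T)}\lesssim\sum_{n<N}\|\partial_y^n\omega_0\|_{H^\sigma(\mathbb T)}. \tag{2}
$$

*Blow-up.* For a wall $j\in\{0,1\}$, put $\gamma_j=\lim_{t\to\infty}\partial_y^{N-2}W(t,j)$. The wall values of $W$ are conserved, so $\gamma_j=\omega_0(j)$ when $N=2$. If $\gamma_j$ exists and $f(j)\gamma_j\ne0$, then $W$ is unbounded in $H^s(I)$ for every $s>N-1/2$. The cause is logarithmic growth of $\partial_y^{N-1}W$ at the wall.

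The proof of (2) uses time-dependent weighted energies for the differentiated equations, fractional elliptic and commutator estimates, and the integer-order stability theory of [Z2].

Later, Wei–Zhang–Zhao [WZZ] proved $H^1$ and weighted $H^2$ bounds and optimal damping under a spectral hypothesis in place of smallness. Wei–Zhang–Zhu [WZZh] and Jia [J1] gave simpler proofs of the damping rates. Zillinger [Z3, Z4] obtained weighted bounds, and higher integer-order bounds when $f$ and $\omega_0$ vanish at the walls, assuming smallness only in $W^{1,\infty}$. These theorems do not cover the fractional ranges in (2), and I know of no proof of (2) other than the original one.

### What is proved here

**Theorem 1 (stability).** *There is $\varepsilon_0>0$, depending only on $\min g$ and $\|g\|_{W^{N,\infty}}$, with the following property. Let $|k|\ge k_0>0$ and $\|f\|_{W^{1,\infty}}\le\varepsilon_0|k|$. If $N-\frac32<s<N-\frac12$ and $\omega_0\in H^s(I)$, then*

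$$
\sup_{t\in\mathbb R}\|W(t)\|_{H^s(I)}\le C_*\|\omega_0\|_{H^s(I)},
$$

*and $W(t)$ converges in $H^s(I)$ as $t\to\pm\infty$. For $s=N-\frac12$,*

$$
\|W(t)\|_{H^s(I)}\le C_*\sqrt{\log(2+|kt|)}\,\|\omega_0\|_{H^s(I)}.
$$

*The constant $C_*$ depends only on $s,f,g,k_0$.*

**Theorem 2 (blow-up, without smallness).** *Suppose that $\sup_{t\ge0}\|W(t)\|_{H^{N-1+\delta}(I)}<\infty$ for some $\delta>0$. Then $\gamma_j$ exists, $V(t)=W(t)-\omega_0$ belongs to $H^N(I)$, and*

$$
\partial_y^{N-1}V(t,j)=-(N-1)\frac{f(j)\gamma_j}{g(j)^2}\log t+O(1)\qquad(t\to\infty). \tag{3}
$$

*If $f(j)\gamma_j\neq0$, then also $\|V(t)\|_{H^{N-1/2}}\gtrsim\sqrt{\log t}$ for large $t$.*

*Consequently, any solution for which $\gamma_j$ exists and $f(j)\gamma_j\ne0$ is unbounded in $H^s(I)$ for every $s\ge N-\frac12$. The same statements hold as $t\to-\infty$.*

Theorem 2 contains the blow-up part of [Z1]. To obtain (2), take $s=N-1+\sigma$ and $k_0=2\pi/L$ in Theorem 1. For $0<\sigma<1/2$, extension by zero is bounded from $H^\sigma(I)$ to $H^\sigma(\mathbb R)$ [LM, Ch. 1, Thm. 11.4], so the $H^\sigma(I)$ and $H^\sigma(\mathbb T)$ norms are equivalent. Our bounds are uniform in $k$, so they can be summed to give bounds in $H^m_xH^s_y$.

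The main new point is the proof of Theorem 1. It uses no energy functional, commutator estimate, spectral theory or earlier stability result, and it never differentiates the evolution equation in $y$. The statements also improve on [Z1] in three ways:

* Periodicity of $f$ and $g$ is not needed.
* Smallness is required only in $W^{1,\infty}$.
* The critical exponents $3/2$ and $5/2$ are settled.

We do not discuss the conditional nonlinear applications in [Z1].

**Idea and credit.** We extend (1) to the line, where the two walls become two rank-one terms. We then bound the total variation in time of each Fourier coefficient. A wall acts at time $\tau=kt$ on frequencies near $\tau$, with strength about $\tau^{-N}$. The threshold is the condition $\tau^{s-N}\in L^2(1,\infty)$.

Integrating the interaction in time before taking norms goes back to Friedrichs' perturbation method [F]. Deng and Zillinger [DZ] obtained a time-independent convolution bound for the boundaryless model $g=1$, $f=c\sin y$. Fourier bounds on the Green's function appear in [J2]. Formula (3) is proved by Zillinger's integration by parts, and the endpoint lower bound uses the frequency splitting of Brezis and Gallouët [BG].

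**Notation.** We write $h(y)=\int\hat h(\xi)e^{i\xi y}d\xi$ and set

$$
\langle\xi\rangle=1+|\xi|,\qquad \|p\|_s=\|\langle\xi\rangle^sp\|_{L^2(\mathbb R)},\qquad F_n=\|f\|_{W^{n,\infty}(I)}.
$$

Positive constants $C,\theta$ depend only on $\min g$ and $\|g\|_{W^{N,\infty}}$. Constants $C_*$ may also depend on $s,F_N,k_0$. Young's inequality and $\langle\xi\rangle^s\le C(\langle\eta\rangle^s+\langle\xi-\eta\rangle^s)$ give

$$
\|p*h\|_s\le C\big(\|p\|_{L^1}\|h\|_s+\|p\|_s\|h\|_{L^1}\big),\qquad 0\le s\le3. \tag{4}
$$

## 2. Moving the problem to the line

Put $\tau=kt$ and $\psi=-k^{-2}e^{-i\tau y}\Phi$, and regard $W$ as a function of $\tau$. Then (1) becomes

$$
\partial_\tau W=-ife^{i\tau y}\psi,\qquad
\big(k^2-(g\partial_y)^2\big)\psi=e^{-i\tau y}W,\qquad \psi|_{y=0,1}=0. \tag{5}
$$

This system is even in $k$, and $\overline{W(-\tau)}$ is a solution whenever $W(\tau)$ is. So we assume $k>0$ and $\tau\ge0$.

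Let $\mathcal E$ be the usual extension operator from $I$ to $\mathbb R$, given by higher-order reflection and a cutoff. It produces functions supported in $[-1,2]$. It is bounded on $W^{n,\infty}$ for $0\le n\le3$ and on $H^s$ for $0\le s\le3$. Extend $g$ to $\mathbb R$ as $\exp(\mathcal E\log g)$, and set

$$
Y(y)=\int_0^y\frac{dz}{g(z)},\qquad \ell=Y(1).
$$

Then $g\partial_y=\partial_Y$, so the elliptic operator in (5) is $k^2-\partial_Y^2$. Its fundamental solution, and its homogeneous solutions on $I$, are

$$
E(y,r)=\frac{e^{-k|Y(y+r)-Y(y)|}}{2k},\qquad
u_0=\frac{\sinh k(\ell-Y)}{\sinh k\ell},\qquad
u_1=\frac{\sinh kY}{\sinh k\ell}.
$$

The function $D(y,r)=|Y(y+r)-Y(y)|$ satisfies $D\ge |r|/C$. For $0\le n\le N$ it also satisfies $|\partial_y^nD|\le C|r|$ and $|\partial_r\partial_y^nD|\le C$. Now $\partial_y^nE$ is $E$ times a polynomial in $k\partial_yD,\dots,k\partial_y^nD$. Hence it is Lipschitz in $r$, and

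$$
k|\partial_y^nE|+|\partial_r\partial_y^nE|\le Ce^{-\theta k|r|},\qquad 0\le n\le N. \tag{6}
$$

Define $a(y,\eta)=\int E(y,r)e^{i\eta r}dr$ and

$$
P_\tau w(y)=\int E(y,r)e^{-i\tau r}w(y+r)\,dr=\int a(y,\eta-\tau)\hat w(\eta)e^{i\eta y}\,d\eta. \tag{7}
$$

With $q=\mathcal E(f/g)$, $v_j=\mathcal E(fu_j/g)$ and $w(0)=w_0=\mathcal E(\omega_0/g)$, consider the equation on $\mathbb R$

$$
\partial_\tau w=-iqP_\tau w+i\sum_{j=0,1}b_j(\tau)e^{i\tau(y-j)}v_j,\qquad b_j(\tau)=(P_\tau w)(j). \tag{8}
$$

By (6), Leibniz' rule and Minkowski's inequality, $P_\tau$ is bounded on $L^2$ and on $H^N$, and depends continuously on $\tau$. By interpolation, (8) is a linear ODE in $H^s(\mathbb R)$ for $1/2<s\le N$. If $\omega_0\in H^s(I)$, it therefore has a global solution $w\in C^1(\mathbb R;H^s)$.

**On $I$ we have $W=gw$.** Indeed,

$$
e^{-i\tau y}P_\tau w(y)=\frac1{2k}\int e^{-k|Y(z)-Y(y)|}\,e^{-i\tau z}g(z)w(z)\,dY(z).
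$$

Thus $\psi=e^{-i\tau y}P_\tau w-\sum_je^{-i\tau j}b_ju_j$ solves $(k^2-\partial_Y^2)\psi=e^{-i\tau y}gw$ on $I$ and vanishes at both walls. On $I$, equation (8) reads $\partial_\tau(gw)=-ife^{i\tau y}\psi$, which is (5).

In particular $w(\tau,0)$ and $w(\tau,1)$ are constant in time. They vanish when $N=3$.

## 3. Bounds on the explicit kernels

Let $A(\zeta,\eta)$ be the Fourier transform in $y$ of $q(y)a(y,\eta)$. Put

$$
m(\zeta)=\int|A(\zeta,\eta)|\,d\eta,\qquad a_j(\eta)=a(j,\eta).
$$

**Lemma 3.** *For $0\le s\le N$ and $j=0,1$:*

* **(a)** $\|m\|_{L^1}\le CF_1/k$ *and* $\|m\|_s\le C_*$.
* **(b)** $\|\hat v_j\|_{L^1}\le CF_1$ *and* $\|\hat v_j\|_s\le C_*(1+k)^{s-1/2}$.
* **(c)** $|a_j(\eta)|\le C(k+|\eta|)^{-2}$ *and* $|a_j'(\eta)|\le C(k+|\eta|)^{-3}$.

*Proof.* (a) Up to normalization and a reflection, $A$ is the two-variable Fourier transform of $q(y)E(y,r)$. For $1\le n\le N$, Cauchy–Schwarz in $\eta$, Plancherel and (6) give

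$$
\|m\|_n^2\le\frac\pi k\iint\langle\zeta\rangle^{2n}(k^2+\eta^2)|A|^2\,d\zeta\,d\eta
\le\frac{CF_n^2}k\int e^{-2\theta k|r|}dr\le\frac{CF_n^2}{k^2}.
$$

Take $n=1$ and $n=N$, and use $\|m\|_{L^1}\le C\|\langle\zeta\rangle m\|_{L^2}$.

(b) Let $\kappa=1+k$ and $0\le n\le N$. The formula for $u_j$ gives $|\partial_y^nu_j|\le C\kappa^ne^{-\theta k|y-j|}$ on $I$. Hence $\|v_j\|_{H^n}\le CF_n\kappa^{n-1/2}$, and interpolation gives the second bound. Cauchy–Schwarz on $|\xi|\le\kappa$ and on $|\xi|>\kappa$ gives

$$
\|\hat v_j\|_{L^1}\le C\kappa^{1/2}\|v_j\|_{L^2}+C\kappa^{-1/2}\|v_j'\|_{L^2}\le CF_1.
$$

(c) Write $E_j(r)=E(j,r)$. Then $\|E_j\|_{L^1}\le Ck^{-2}$ and $\|rE_j\|_{L^1}\le Ck^{-3}$, which proves (c) for $|\eta|\le k$.

For $r\ne0$ we have $E_j'=-\frac12\operatorname{sgn}(r)Y'(j+r)e^{-kD(j,r)}$. Since $Y''$ is supported in $[-1,2]$,

$$
|E_j^{(n)}(r)|\le Ck^{n-1}e^{-\theta k|r|}+C\mathbf 1_{|r|\le2}\qquad(n=2,3,\ r\neq0).
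$$

The singular parts of the distributions $E_j''$ and $(rE_j)'''$ are $-Y'(j)\delta_0$ and $-2Y'(j)\delta_0$. Both distributions are therefore measures of total mass at most $C$. Taking Fourier transforms gives $\eta^2|a_j|+|\eta|^3|a_j'|\le C$. ∎

## 4. Proof of Theorem 1

Fix $N-\frac32<s\le N-\frac12$ and $0<T<\infty$.

### Step 1. A convolution inequality

Define

$$
M(\xi)=|\hat w_0(\xi)|+\int_0^T|\partial_\tau\hat w(\tau,\xi)|\,d\tau,\qquad B_j=\mathbf 1_{[0,T]}|b_j|.
$$

Then $|\hat w(\tau,\cdot)|\le M$ for $0\le\tau\le T$. Since $w\in C^1(\mathbb R;H^s)$, Minkowski's inequality shows that $\|M\|_s<\infty$.

The Fourier transform of (8) is

$$
\partial_\tau\hat w(\tau,\xi)=-i\int A(\xi-\eta,\eta-\tau)\hat w(\tau,\eta)\,d\eta+i\sum_jb_j(\tau)e^{-i\tau j}\hat v_j(\xi-\tau).
$$

Take absolute values, bound $|\hat w|$ by $M$, and integrate in $\tau$. This gives

$$
\boxed{\,M\le|\hat w_0|+m*M+\sum_{j=0,1}|\hat v_j|*B_j.\,} \tag{9}
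$$

### Step 2. The wall terms

Set

$$
Q=\int|\eta|^{N-2}M(\eta)\,d\eta,\qquad \Gamma_s=1+\|\langle\tau\rangle^{s-N}\|_{L^2(0,T)}.
$$

Both $Q$ and $\|M\|_{L^1}$ are finite, because $s>N-\frac32$. We claim that

$$
\|B_j\|_{L^1}\le Ck^{-1}\|M\|_{L^1},\qquad \|B_j\|_{L^1}\le Ck^{1-N}Q, \tag{10}
$$

$$
\|B_j\|_s\le Ck^{-1}\|M\|_s+C_*\Gamma_sQ. \tag{11}
$$

By (7),

$$
B_j(\tau)\le\int|a_j(\eta-\tau)|\,M(\eta)\,d\eta. \tag{12}
$$

When $N=3$ we have $\int\hat w(\tau,\eta)e^{i\eta j}d\eta=w(\tau,j)=0$, so also

$$
B_j(\tau)\le\int|a_j(\eta-\tau)-a_j(-\tau)|\,M(\eta)\,d\eta. \tag{13}
$$

This subtraction is the only use of the boundary condition on $\omega_0$ in the stability proof.

Lemma 3(c) gives $\|a_j\|_{L^1}\le C/k$ and

$$
\|a_j(\cdot+\eta)-a_j\|_{L^1}\le|\eta|\,\|a_j'\|_{L^1}\le C|\eta|/k^2.
$$

Integrating (12) and (13) in $\tau$ proves (10).

For (11), use (12) if $N=2$ and (13) if $N=3$. On the region $|\eta|\le\langle\tau\rangle/2$ we have $k+|\eta-\tau|\ge\min(k_0,1)\langle\tau\rangle/2$. By Lemma 3(c), and the mean value theorem if $N=3$, the kernel there is at most $C_*|\eta|^{N-2}\langle\tau\rangle^{-N}$. On the region $|\eta|>\langle\tau\rangle/2$, the subtracted term in (13) satisfies $|a_j(-\tau)|\le C_*|\eta|\langle\tau\rangle^{-3}$. In both cases, therefore,

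$$
B_j(\tau)\le\int_{|\eta|>\langle\tau\rangle/2}|a_j(\eta-\tau)|M(\eta)\,d\eta+C_*\langle\tau\rangle^{-N}Q.
$$

Multiply by $\langle\tau\rangle^s$, which is at most $C\langle\eta\rangle^s$ inside the integral, and take the $L^2(0,T)$ norm. Young's inequality gives (11).

### Step 3. Absorption

Recall that $F_1/k\le\varepsilon_0$. By (9), (10) and Lemma 3,

$$
\|M\|_{L^1}\le\|\hat w_0\|_{L^1}+C\varepsilon_0\|M\|_{L^1}.
$$

For small $\varepsilon_0$ this yields

$$
\|M\|_{L^1}\le2\|\hat w_0\|_{L^1}\le C_*\|\hat w_0\|_s. \tag{14}
$$

Next, (4), Lemma 3, (10) and (11) give

$$
\begin{aligned}
\|m*M\|_s&\le C\varepsilon_0\|M\|_s+C_*\|M\|_{L^1},\\
\big\||\hat v_j|*B_j\big\|_s&\le CF_1\|B_j\|_s+C_*(1+k)^{s-1/2}k^{1-N}Q
\le C\varepsilon_0\|M\|_s+C_*\Gamma_sQ.
\end{aligned}
$$

The last inequality uses $s\le N-\frac12$ and $k\ge k_0$. Insert these bounds in (9) and absorb the terms $C\varepsilon_0\|M\|_s$. With (14), we obtain

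$$
\|M\|_s\le C_*\big(\|\hat w_0\|_s+\Gamma_sQ\big). \tag{15}
$$

It remains to show that $Q\le C_*\|\hat w_0\|_s$. For $N=2$ this is (14). For $N=3$, let $\sigma=\min(s,2)>3/2$, so that $\Gamma_\sigma\le2$. Split the integral defining $Q$ at $|\eta|=\Lambda\ge1$, and use (14) and (15) with exponent $\sigma$:

$$
Q\le\Lambda\|M\|_{L^1}+C_*\Lambda^{3/2-\sigma}\|M\|_\sigma
\le C_*\Lambda\|\hat w_0\|_s+C_*\Lambda^{3/2-\sigma}Q.
$$

For a large fixed $\Lambda$ the last term is absorbed.

We have proved

$$
\sup_{0\le\tau\le T}\|W(\tau)\|_{H^s(I)}\le C_*\|M\|_s\le C_*\Gamma_s\|\omega_0\|_{H^s(I)}.
$$

If $s<N-\frac12$, then $\Gamma_s$ is bounded independently of $T$. If $s=N-\frac12$, then $\Gamma_s=1+\sqrt{\log(1+T)}$. This gives both estimates of the theorem.

Finally, for $s<N-\frac12$, monotone convergence shows that $\int_0^\infty|\partial_\tau\hat w|\,d\tau$ has finite $\|\cdot\|_s$ norm. By dominated convergence, $w(\tau)$ converges in $H^s(\mathbb R)$, so $W(\tau)$ converges in $H^s(I)$. ∎

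## 5. Proof of Theorem 2

In this section constants may depend on $k$ and on the solution. We may assume $\delta<1/2$.

Since $W$ is continuous and bounded in $H^1(I)$, the elliptic equation in (5) shows that $\psi$ is continuous in $H^3(I)$, with norm $O(\langle\tau\rangle)$. Integrating the first equation in (5) shows that $V$ is $C^1$ in time with values in $H^N(I)$, and that

$$
\|V(\tau)\|_{H^N}\lesssim\langle\tau\rangle^5. \tag{16}
$$

Let $\beta(\tau)=e^{i\tau j}\partial_y\psi(\tau,j)$. Testing the elliptic equation against $u_j\,dY$ gives

$$
\beta(\tau)=\frac{(-1)^j}{g(j)}\int_0^1e^{-i\tau(y-j)}p(\tau,y)\,dy,\qquad p=\frac{Wu_j}{g}.
$$

The function $p$ is bounded in $H^{N-1+\delta}$ and vanishes at the opposite wall $1-j$. If $N=3$, then also $p(j)=0$ and $\partial_yp(1-j)=0$. For $\tau\ge1$ we have

$$
\Big|\int_0^1e^{-i\tau y}h\,dy\Big|\lesssim\tau^{-\delta}\|h\|_{H^\delta(I)},
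$$

by interpolation between $\delta=0$ and $\delta=1$. Integrating by parts $N-1$ times therefore yields

$$
\beta(\tau)=(i\tau)^{1-N}\left(\frac{\partial_y^{N-2}W(\tau,j)}{g(j)^2}+O(\tau^{-\delta})\right). \tag{17}
$$

Since $\psi(\tau,j)=0$, equation (5) gives

$$
\partial_\tau\partial_yV(\tau,j)=-if(j)\beta(\tau). \tag{18}
$$

If $N=2$, the right side is $-f(j)\gamma_j\,g(j)^{-2}\tau^{-1}+O(\tau^{-1-\delta})$. Integration proves (3).

If $N=3$, the right side of (18) is $O(\tau^{-2})$. So $\gamma_j$ exists and $\partial_yW(\tau,j)=\gamma_j+O(\tau^{-1})$. At the wall, the elliptic equation reduces to $\partial_y^2\psi=-(g'/g)\partial_y\psi$. Hence, by (5) and (17),

$$
\partial_\tau\partial_y^2V(\tau,j)
=-i\Big(2i\tau f+2f'-\frac{fg'}g\Big)(j)\,\beta(\tau)
=-\frac{2f(j)\gamma_j}{g(j)^2\,\tau}+O(\tau^{-1-\delta}).
$$

Integration again proves (3).

For the lower bound, apply Cauchy–Schwarz on $|\xi|\le\Lambda$ and on $|\xi|>\Lambda$, where $\Lambda\ge2$:

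$$
|\partial_y^{N-1}V(\tau,j)|\le\int|\xi|^{N-1}|\widehat{\mathcal EV}|\,d\xi
\lesssim\sqrt{\log\Lambda}\,\|V\|_{H^{N-1/2}}+\Lambda^{-1/2}\|V\|_{H^N}.
$$

Take $\Lambda=\tau^{10}$. By (16) the last term is bounded. If $f(j)\gamma_j\ne0$, then (3) gives $\|V\|_{H^{N-1/2}}\gtrsim\sqrt{\log\tau}$ for large $\tau$.

Finally, suppose that $f(j)\gamma_j\neq0$ and that $W$ is bounded in $H^s$ for some $s\ge N-\frac12$. Then the hypothesis of the theorem holds, and the lower bound just proved is a contradiction. ∎

Together, the two theorems give the exact critical growth. Under the smallness hypothesis of Theorem 1, if $\omega_0\in H^{N-1/2}(I)$ and $f(j)\gamma_j\ne0$ at one of the walls, then

$$
\|W(t)\|_{H^{N-1/2}(I)}\asymp\sqrt{\log t}\qquad(t\to\infty).
$$
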